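\documentclass[preprint,12pt]{elsarticle}

\usepackage{amsfonts,amssymb,amsthm,amsmath}
\DeclareMathOperator{\Ff}{Fact}
\DeclareMathOperator{\card}{card}
\newcommand{\Zz}{\mathbb Z}

\newtheorem{thm}{Theorem}
\newtheorem{question}[thm]{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{frontmatter}

\title{The Coloring Problem for Two-Sided Words and for Subshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-sided infinite word is periodic if and only if it has a monochromatic factorization for every finite coloring of its factors. We prove that this characterization fails for two-sided words. If $x\in A^{\Zz}$ has powers of arbitrarily large exponent centered at the origin, then $x$ has a monochromatic factorization for every finite coloring. This condition holds for a residual set of words and for almost every Sturmian word, and we prove that for Sturmian words it is also necessary. We then construct a single $2$-coloring of $A^+$ for which the one-sided words having an ultra monochromatic factorization are exactly the periodic ones. This gives a Ramsey characterization of the subshifts containing a periodic point and answers a question of de Luca and Zamboni. We also answer their question on conditionally monochromatic factorizations.
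\end{abstract}

\end{frontmatter}

\section{Introduction}

Let $A$ be a finite alphabet. The {\em coloring problem}, due to T. C. Brown \cite{BTC} and to L. Q. Zamboni, asks whether the factors of a non-periodic word $x\in A^\omega$ can be finitely colored so that no factorization of $x$ is monochromatic. A. de Luca, E. V. Pribavkina and Zamboni \cite{DPZ} conjectured that the answer is always positive, and proved this for Sturmian words and for words which are not uniformly recurrent. The conjecture was established by C. Wojcik and Zamboni \cite{WZ}, with two colors. Later M.-R. Ivan, I. Leader and Zamboni \cite{ILZ} characterized ultimate periodicity in a similar way, by means of factorizations of suffixes in which all increasing products of blocks have the same color.

These results make essential use of the place where the word begins: the coloring of \cite{WZ} compares a factor with the prefix of the same length, and that of \cite{ILZ} looks at its first occurrence. This paper is about what remains of the link between colorings and periodicity when there is no starting point. The most direct form of the problem is the following.

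\begin{question}\label{que:two}
Let $x\in A^{\Zz}$ be non-periodic. Is there a finite coloring of the non-empty factors of $x$ for which no factorization $x=\cdots U_{-1}U_0U_1\cdots$ is monochromatic?
\end{question}

As far as we know, this case has not been treated before. Let ${\cal Q}$ be the class of two-sided words for which such a coloring exists. Periodic words are not in ${\cal Q}$, and the one-sided theorem suggests that all other words are. Note that the coloring may depend on $x$, and in particular on the position of the origin. Ramsey's theorem gives monochromatic factorizations of a left tail and of a right tail of $x$, but it provides no way of matching their colors or of joining them.

We show that the answer to Question~\ref{que:two} is negative, and that it is so for a generic word. Say that $x$ has {\em unbounded central powers} if for every $K$ there is a non-empty word $u$ such that $u^K$ occurs in $x$ both immediately to the left and immediately to the right of the origin. We prove that no such word is in ${\cal Q}$ (Theorem~\ref{thm:central}). In particular ${\cal Q}$ is a meager subset of $A^{\Zz}$.

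For Sturmian words, which are the main subject of \cite{DPZ}, we solve the problem completely: a two-sided Sturmian word lies outside ${\cal Q}$ if and only if it has unbounded central powers (Theorem~\ref{thm:sturm}). Thus the answer depends on the arithmetic of the slope. If the slope has bounded partial quotients, as for the Fibonacci word, then the answer is positive for every intercept. For all other slopes it is negative for almost every intercept. So almost every two-sided Sturmian word has a monochromatic factorization for every finite coloring, although none of its suffixes has this property.

A second way of forgetting the starting point is to replace $x\in A^\omega$ by its shift orbit closure $\Omega(x)$. Here increasing products no longer detect periodicity. By a theorem of Van Th\'e and Zamboni (see \cite{ILZ}), for every finite coloring some word of $\Omega(x)$ has a factorization all of whose increasing products have the same color. De Luca and Zamboni \cite{DZ} considered products of distinct blocks taken in any order. They call a factorization {\em ultra monochromatic} if all these products have the same color, and {\em conditionally monochromatic} if this holds for those products which are factors of $x$. They posed the following two problems \cite[Questions 3 and 4]{DZ}.

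\begin{question}\label{que:ultra}
Let $x\in A^\omega$ be uniformly recurrent. If for every finite coloring of $A^+$ some word of $\Omega(x)$ has an ultra monochromatic factorization, must $x$ be periodic?
\end{question}

\begin{question}\label{que:cond}
Given $x\in A^\omega$ and a finite coloring of $A^+$, does some word of $\Omega(x)$ always have a conditionally monochromatic factorization?
\end{question}

Question~\ref{que:ultra} was settled in \cite{DZ} for Sturmian words of bounded exponent, and an extension by A. Frid to words of linear complexity is reported there. For Question~\ref{que:cond}, the answer was not known in \cite{DZ} for any aperiodic uniformly recurrent word. We prove that both answers are positive (Theorems~\ref{thm:ultra} and~\ref{thm:cond}). For Question~\ref{que:ultra} two colors suffice, and, in contrast with \cite{WZ} and \cite{ILZ}, one coloring works for all words at once.

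Section~\ref{sec:prel} fixes the notation. In Section~\ref{sec:central} we construct monochromatic factorizations of two-sided words, and in Section~\ref{sec:sturm} we prove the converse for Sturmian words. Sections~\ref{sec:ultra} and~\ref{sec:cond} deal with Questions~\ref{que:ultra} and~\ref{que:cond}. They can be read independently of the two-sided case.

\section{Preliminaries}\label{sec:prel}

We write $\Ff x$ for the set of factors of a word $x$, including the empty word. For integers $i<j$ put $x[i,j)=x_i\cdots x_{j-1}$. If $w=x[i,j)$, we say that this occurrence of $w$ {\em begins} at $i$ and {\em ends} at $j$, or simply that $w$ occurs at $i$. The occurrence {\em covers the origin} if $i\leq 0<j$. The word $x$ has {\em period $q$ on an interval $I$} if $x_i=x_{i+q}$ whenever $i$ and $i+q$ belong to $I$.

A {\em factorization} of $x\in A^{\Zz}$ is given by a strictly increasing sequence of integers $(n_i)_{i\in\Zz}$. Its {\em blocks} are the words $U_i=x[n_i,n_{i+1})$. It is {\em monochromatic} for a given coloring if all its blocks have the same color.

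\begin{definition}
A word $x\in A^{\Zz}$ has {\em unbounded central powers} if for every $K\geq1$ there is $q\geq 1$ such that $x$ has period $q$ on $[-Kq,Kq)$.
\end{definition}

For $x\in A^\omega$ we put $\Omega(x)=\{y\in A^\omega \mid \Ff y\subseteq\Ff x\}$. Periodic always means purely periodic. Recall that two non-empty words commute if and only if they have the same primitive root.

If ${\cal F}$ is an ultrafilter on the positive integers and $f$ takes finitely many values, then ${\cal F}\text{-}\lim_d f(d)$ denotes the value which $f$ takes on a member of ${\cal F}$. We shall use an ultrafilter ${\cal E}$ each of whose members contains a triple $S,T,S+T$. Any idempotent ultrafilter has this property \cite[Chap.~5]{HS}. Our reference for words is \cite{LO2}.

\section{Central powers}\label{sec:central}

Given $x\in A^{\Zz}$ and a coloring $c$ of its non-empty factors, we abbreviate $c(x[i,j))$ to $c(i,j)$. We first extract a sequence of local periods on which the coloring is homogeneous.

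\begin{lemma}\label{lem:homog}
Let $x\in A^{\Zz}$ be a non-periodic word with unbounded central powers, and let $c$ be a coloring of its non-empty factors with values in a finite set $C$. There exist a map $\chi:\{0,1,2,\ldots\}\to C$ and positive integers $s_l,t_l$, $l\geq 1$, such that, with
\[
D_l=s_l+t_l,\qquad R_l=D_1+\cdots+D_{l-1},\qquad \Delta_l=\{s_l,t_l,D_l\},
\]
the following hold:
\begin{enumerate}
\item[(i)] $s_l$ and $t_l$ are greater than $R_l$, and are multiples of a period of $x$ on $[-2D_l,2D_l)$.
\item[(ii)] $c(a,a+d-d')=\chi(a)$ whenever $l'<l$, $d'\in\Delta_{l'}$, $d\in\Delta_l$ and $0\leq a\leq R_{l'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $q_k$ so that $x$ has period $q_k$ on $[-kq_k,kq_k)$. Since $x$ is not periodic, $q_k\to\infty$. Fix a non-principal ultrafilter ${\cal U}$, and define a non-principal ultrafilter ${\cal F}$ by
\[
B\in{\cal F}\iff \big\{T \mid \{k \mid Tq_k\in B\}\in{\cal U}\big\}\in{\cal E}.
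\]
Let $B\in{\cal F}$ and $R\geq0$. There are $S,T$ such that $Sq_k$, $Tq_k$ and $(S+T)q_k$ all lie in $B$ for infinitely many $k$. Take such a $k$ with $k\geq 2(S+T)$ and $q_k>R$. We see that $B$ contains a triple $s,t,s+t$ in which $s$ and $t$ exceed $R$ and are multiples of a period of $x$ on $[-2(s+t),2(s+t))$.

Now put
\[
\chi(a,d')={\cal F}\text{-}\lim_d c(a,a+d-d'),\qquad \chi(a)={\cal F}\text{-}\lim_{d'}\chi(a,d').
\]
We choose the triples $\Delta_l$ successively, arranging also that $\chi(a,d)=\chi(a)$ for $d\in\Delta_l$ and $0\leq a\leq R_l$. At step $l$, this requirement and (ii) impose finitely many conditions on an element $d$ of $\Delta_l$. Each of them holds on a member of ${\cal F}$. Their intersection therefore contains a triple satisfying (i).
\end{proof}

\begin{theorem}\label{thm:central}
If $x\in A^{\Zz}$ has unbounded central powers, then $x$ has a monochromatic factorization for every finite coloring of its non-empty factors.
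\end{theorem}

\begin{proof}
We may suppose that $x$ is not periodic. With the notation of Lemma~\ref{lem:homog}, put
\[
p_i=s_{2i}-t_{2i-1}>0,\qquad a_n=p_1+\cdots+p_n .
\]
Then $0<a_n\leq R_{2n+1}$. Applying (i) with $l=2i-1$ and then with $l=2i$, we get
\begin{equation}\label{eq:shift}
x_m=x_{m-t_{2i-1}}=x_{m+p_i}\qquad\text{for } |m|\leq R_{2i-1}.
\end{equation}
Choose a color $\gamma$ and indices $k_0<k_1<\cdots$ such that $\chi(a_{k_r})=\gamma$ for all $r$. We build the factorization in three steps.

\vspace{2mm}\noindent
Step 1. {\em The right tail.} Let $n=k_r$ and $n'=k_{r+1}$. We go from $a_n$ to $a_{n'}$ by blocks of lengths $p_{n'},p_{n'-1},\ldots,p_{n+1}$, in this decreasing order. The block of length $p_i$ begins at $a_n+p_{i+1}+\cdots+p_{n'}$, and we claim that it equals $x[a_n,a_n+p_i)$. Indeed, let $a_n\leq m<a_n+p_i$. For $i<j\leq n'$ we have
\[
0\leq m+p_{i+1}+\cdots+p_{j-1}\leq a_{j-1}\leq R_{2j-1}.
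\]
Hence (\ref{eq:shift}) allows us to add $p_{i+1},\ldots,p_{n'}$ to $m$, one after the other, without changing the letter. This proves the claim. Since $a_n\leq R_{2i-1}$, (ii) shows that the block has color
\[
c(a_n,a_n+s_{2i}-t_{2i-1})=\chi(a_n)=\gamma .
\]
Doing this for every $r$, we factor the suffix of $x$ beginning at $a=a_{k_0}$ into blocks of color $\gamma$. With $h=2k_1$, the first block is $x[a,a+s_h-t_{h-1})$, and $a\leq R_{h-1}$.

\vspace{2mm}\noindent
Step 2. {\em The central block.} Extend the first block to the left so that it begins at $a-t_h$. By (i), translation by $t_h$ gives
\[
x[a-t_h,\,a+s_h-t_{h-1})=x[a,\,a+D_h-t_{h-1}).
\]
By (ii), the extended block still has color $\chi(a)=\gamma$.

\vspace{2mm}\noindent
Step 3. {\em The left tail.} For $l\geq h$, (i) gives
\[
x[a-t_{l+1},\,a-t_l)=x[a,\,a+t_{l+1}-t_l),
\]
and by (ii) this word has color $\gamma$. These blocks cover all positions to the left of $a-t_h$, and so complete the factorization.
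\end{proof}

\begin{corollary}
If $\card(A)\geq2$, then the non-periodic words which do not belong to ${\cal Q}$ form a residual subset of $A^{\Zz}$.
\end{corollary}

\begin{proof}
For fixed $K$, the words having some period $q$ on $[-Kq,Kq)$ form an open set. This set is dense because it contains all periodic words. So the words with unbounded central powers form a dense $G_\delta$ set, and only countably many of them are periodic.
\end{proof}

\section{Sturmian words}\label{sec:sturm}

The two-sided Sturmian words of irrational slope $\alpha\in(0,1)$ and intercept $\rho$ are given by
\[
x_n=\lfloor\rho+(n+1)\alpha\rfloor-\lfloor\rho+n\alpha\rfloor,\qquad n\in\Zz,
\]
and by the same formula with ceilings in place of floors. For $m\in\Zz$, let $\theta(m)\in(-\frac12,\frac12)$ be congruent to $m\alpha$ modulo $1$, and put $\|m\|=|\theta(m)|$.

The points $0,-\alpha,\ldots,-n\alpha$ divide the circle ${\mathbb R}/\Zz$ into $n+1$ half-open arcs. These correspond bijectively to the factors of $x$ of length $n$: a factor occurs at $i$ if and only if $\rho+i\alpha$ lies in its arc \cite[Chap.~2]{LO2}. Let $\eta(n)$ be the greatest length of these arcs. Then $\eta$ is non-increasing and tends to $0$, and we have:
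\begin{enumerate}
\item[(F1)] If $w$ occurs at $i$ and at $j$, then $\|i-j\|\leq\eta(|w|)$.
\item[(F2)] If $\eta(|w|)<\frac12$, if $w$ occurs at $i$ and at $i-d$ with $d\neq 0$, and if $0<\theta(d')/\theta(d)\leq1$, then $w$ occurs at $i-d'$.
\end{enumerate}

Let $|w|_1$ be the number of $1$'s in $w$, and put $\delta(w)=|w|\alpha-|w|_1$. The map $\delta$ is additive under concatenation. For a non-empty factor $w$ of length $m$ we have $0<\|m\|\leq|\delta(w)|<1$. The sign of $\delta(w)$ tells in which letter $w$ is {\em rich}, in the terminology of \cite{DPZ}, and we borrow this part of our coloring from that paper. The idea of locating a factor by a distinguished occurrence comes from \cite{DZ,ILZ}.

\subsection{Preliminary Lemmas}

Throughout this subsection, $x$ is a Sturmian word and $K$ is a positive integer such that there is no $q\geq1$ for which $x$ has period $q$ on $[-Kq,Kq)$.

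\begin{lemma}\label{lem:cover}
A word has at most $2K$ occurrences in $x$ which cover the origin.
\end{lemma}

\begin{proof}
Suppose that a word $w$ of length $\ell$ has more. Then $K+1$ of them begin at positions $i_0<\cdots<i_K$ of $(-\ell,0]$ with $i_K-i_0\leq\ell/2$. The least difference $q$ between two of these positions is a period of $w$. Consecutive occurrences overlap in at least $\ell/2\geq q$ letters, so $x$ has period $q$ on $[i_0,i_K+\ell)$. Since $i_0\leq i_K-Kq\leq-Kq$ and $i_K+\ell\geq i_0+\ell+Kq>Kq$, this is a contradiction.
\end{proof}

Put $\mu(n)=\min\{\|m\| \mid 1\leq m\leq n\}$, and choose integers $1=N_0<N_1<\cdots$ such that
\[
N_{k+1}\geq N_k/\mu(N_k)\qquad\text{and}\qquad 4\eta(N_{k+1})<\mu(3N_k).
\]
Each factor of length less than $N_1$ receives a color of its own. As $x$ is not periodic, none of these colors yields a monochromatic factorization. Every other factor $w$ satisfies
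\[
N_{3j+r}\leq|w|<N_{3j+r+1}
\]
for a unique $j\geq0$ and $r\in\{1,2,3\}$. We call $j$ the {\em level} of $w$ and $r$ its {\em type}. We shall use disjoint sets of colors for the three types. We may therefore fix $r$ and, from now on, color only factors of type $r$. Put
\[
M_j=N_{3j+r-1},\qquad \eta_j=\eta(N_{3j+r}).
\]
A factor $w$ of level at least $j$ has $\eta(|w|)\leq\eta_j$. Moreover $\eta_j<\frac18$, and
\begin{equation}\label{eq:gap}
\|m\|\leq4\eta_j\quad\Longrightarrow\quad m=0\ \text{ or }\ |m|>3M_j .
\end{equation}

Let $w$ have level $j$. If an occurrence of $w$ begins at a position of $[1,M_j]$, we call this position $s(w)$. If an occurrence of $w$ ends at a position of $[-M_j,-1]$, we call this position $e(w)$. By (F1) and (\ref{eq:gap}), these positions are unique when they exist. We say that $w$ is {\em anchored} if both exist, and in this case we put
\[
d(w)=|w|+s(w)-e(w).
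\]
Thus an anchored word $w$ occurs at $s(w)$ and at $s(w)-d(w)$, and $\|d(w)\|\leq\eta_j$.

Let $c_1(w)$ record the sign of $\delta(w)$, whether $s(w)$ exists, and whether $e(w)$ exists. We number the blocks $U_i=x[n_i,n_{i+1})$ of a factorization so that $U_0$ covers the origin.

\begin{lemma}\label{lem:anchor}
Consider a $c_1$-monochromatic factorization of $x$.
\begin{enumerate}
\item[(i)] For each $j$, the blocks of level less than $j$ have total length at most $M_j$.
\item[(ii)] Let $j$ exceed the levels of $U_{-1}$ and $U_0$. Let $a(j)<0$ be the greatest negative index, and $b(j)>0$ the least positive index, of a block of level at least $j$. Then $e(U_{a(j)})=n_{a(j)+1}$ and $s(U_{b(j)})=n_{b(j)}$.
\item[(iii)] Every block is anchored.
\end{enumerate}
\end{lemma}

\begin{proof}
The numbers $\delta(U_i)$ all have the same sign, and each sum of consecutive ones has absolute value less than $1$. Hence $\sum_i|\delta(U_i)|\leq1$, and there are at most $1/\mu(N)$ indices $i$ with $|U_i|\leq N$. For $j\geq1$, taking $N=N_{3j+r-2}$ gives (i). For $j=0$ there is nothing to prove.

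By (i), the indices $a(j)$ and $b(j)$ exist and $n_{b(j)}-n_{a(j)+1}\leq M_j$. As $n_{a(j)+1}<0<n_{b(j)}$, we obtain (ii). Finally, (iii) follows from (ii), because all blocks have the same color.
\end{proof}

For positive integers $d,d'$, write $d'\preceq d$ if $d'\leq d$ and $0<\theta(d')/\theta(d)\leq1$. This relation is transitive. The next lemma is the only place where the absence of central powers enters the coloring.

\begin{lemma}\label{lem:psi}
There is a coloring $\psi$ of the positive integers with $2K+1$ colors such that $\psi(d')\neq\psi(d(w))$ whenever $w$ is anchored, $d'\preceq d(w)$ and $d'\neq d(w)$.
\end{lemma}

\begin{proof}
Let $w$ be anchored of level $j$, let $d=d(w)$, and let $d'\preceq d$ with $d'\neq d$. By (F2), $w$ occurs at $s(w)-d'$. By (F1) and (\ref{eq:gap}), both $d'$ and $d-d'$ exceed $3M_j$. So this occurrence begins at $s(w)-d'<0$ and ends at $e(w)+d-d'>0$. By Lemma~\ref{lem:cover}, there are at most $2K$ such $d'$ for a given $d$. We can therefore color the integers greedily, in increasing order.
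\end{proof}

We also need to recover the dominant part of an integer. If $2M_i<|n|\leq2M_{i+1}$, choose an integer $t\in[-M_i,M_i]$ minimizing $\|n-t\|$, and put $n^*=|n-t|$. If $|n|\leq 2M_0$, put $n^*=1$.

\begin{lemma}\label{lem:star}
Suppose that $n=t\pm D$, where $D\geq1$, $\|D\|\leq2\eta_i$, $|t|\leq M_i$ and $|n|\leq M_{i+1}$. Then $n^*=D$.
\end{lemma}

\begin{proof}
By (\ref{eq:gap}) we have $D>3M_i$, so $2M_i<|n|\leq 2M_{i+1}$. If $t'$ is the chosen minimizer, then $\|t-t'\|\leq4\eta_i$ and $|t-t'|\leq2M_i$. Hence $t'=t$.
\end{proof}

\subsection{Main results}

\begin{theorem}\label{thm:sturm}
A two-sided Sturmian word has a monochromatic factorization for every finite coloring of its non-empty factors if and only if it has unbounded central powers.
\end{theorem}

\begin{proof}
One implication is Theorem~\ref{thm:central}. For the other, suppose that $x$ does not have unbounded central powers, and keep the notation above. Refine $c_1$ by recording in addition, for each anchored word $w$:
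\begin{itemize}
\item the signs of $\theta(d(w))$, $\theta(e(w)^*)$ and $\theta(s(w)^*)$;
\item the color $\psi(d(w))$;
\item the set $\Psi(w)=\{\psi(m) \mid m\preceq e(w)^*\}$.
\end{itemize}
This is a finite coloring. Suppose that $(U_i)_{i\in\Zz}$ is a monochromatic factorization for it. By Lemma~\ref{lem:anchor}, all blocks are anchored.

Call a pair of indices $a<b$ a {\em bridge} if every block strictly between $U_a$ and $U_b$ has smaller level than both of them, and
\[
e(U_a)+|U_{a+1}\cdots U_{b-1}|=s(U_b).
\]
Since $e(U_a)<0<s(U_b)$, there is at least one block in between. The {\em level} of the bridge is the greatest level of such a block. By Lemma~\ref{lem:anchor}(ii), $(a(j),b(j))$ is a bridge, so bridges exist.

\vspace{2mm}\noindent
Step 1. {\em If $U_a$ and $U_b$, $a<b$, have the same level $j$, and all blocks between them have smaller level, then $(a,b)$ is a bridge.}

Put $\sigma=n_b-n_{a+1}$, so that $0\leq\sigma\leq M_j$. By (F1), both $\|n_{a+1}-e(U_a)\|$ and $\|n_b-s(U_b)\|$ are at most $\eta_j$. So the integer $m=e(U_a)+\sigma-s(U_b)$ satisfies $\|m\|\leq2\eta_j$ and $|m|\leq2M_j$. By (\ref{eq:gap}), $m=0$.

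\vspace{2mm}\noindent
Step 2. {\em For every block $w$, the three recorded signs are equal and $\psi(d(w))\in\Psi(w)$.}

Fix $j$ as in Lemma~\ref{lem:anchor}(ii), let $i$ be the level of $U_{a(j)}$, and put $u=U_{a(i+1)}$. Let $v_1,\ldots,v_h=U_{a(j)}$ be the blocks of level $i$ between $u$ and $U_0$, from left to right. Put $D_l=d(v_l)+\cdots+d(v_h)$.

We claim that $v_l$ begins at $s(v_l)-D_l$. This is true for $l=h$, since $v_h$ ends at $e(v_h)$. If it is true for $l+1$, then by Step 1 the block $v_l$ ends at $e(v_l)-D_{l+1}$, so it is true for $l$.

By (F1) it follows that $\|D_l\|\leq\eta_i$ for all $l$. As $\eta_i<\frac18$, we get $\theta(D_l)=\theta(d(v_l))+\theta(D_{l+1})$ for $l<h$. The numbers $\theta(d(v_l))$ have a common sign. Hence $\theta(D_1)$ has this sign too, and $d(v_1)\preceq D_1$.

The block $u$ ends at $e(u)$. Therefore $|e(u)|\leq M_{i+1}$ and $e(u)=s(v_1)-\sigma-D_1$, where $\sigma\leq M_i$ is the total length of the blocks between $u$ and $v_1$. By Lemma~\ref{lem:star}, $e(u)^*=D_1$. So $\theta(e(u)^*)$ has the sign of $\theta(d(v_1))$, and $\psi(d(v_1))\in\Psi(u)$.

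The argument on the right is symmetric. Let $i'$ be the level of $U_{b(j)}$, let $u'=U_{b(i'+1)}$, and let $v'_1,\ldots,v'_g$ be the blocks of level $i'$ between $U_0$ and $u'$. Then $v'_l$ ends at $e(v'_l)+d(v'_1)+\cdots+d(v'_l)$. As before, $s(u')^*=d(v'_1)+\cdots+d(v'_g)$, and $\theta(s(u')^*)$ has the sign of $\theta(d(v'_1))$. Since all blocks have the same color, Step 2 follows.

\vspace{2mm}\noindent
Step 3. {\em A bridge of least level gives a contradiction.}

Let $(a,b)$ be a bridge of least level $i$. There is exactly one block $w$ of level $i$ between $U_a$ and $U_b$, for otherwise Step 1 would give a bridge of smaller level. Let $\sigma\leq M_i$ be the total length of the blocks between $U_a$ and $w$, and $\sigma'\leq M_i$ that of the blocks between $w$ and $U_b$. Put
\[
d_1=s(w)-e(U_a)-\sigma,\qquad d_2=s(U_b)-e(w)-\sigma'.
\]
The bridge equation says that $d_1+d_2=d(w)$.

Applying (F1) to $U_a$ and to $w$, we get $\|d_1\|\leq2\eta_i$. Also $d_1>-M_i$. Moreover $d_1\neq0$, since otherwise $U_a$ and $w$ would be the ends of a bridge of smaller level. So $d_1>0$ by (\ref{eq:gap}). In the same way, $\|d_2\|\leq2\eta_i$ and $d_2>0$. By the bridge equation and Lemma~\ref{lem:anchor}(i), we have $s(U_b)-e(U_a)\leq M_{i+1}$. Hence Lemma~\ref{lem:star} gives
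\[
e(U_a)^*=d_1,\qquad s(U_b)^*=d_2 .
\]

By Step 2, the numbers $\theta(d_1)$ and $\theta(d_2)$ have the same sign. Both have absolute value less than $\frac14$, so their sum is $\theta(d(w))$. Thus $d_1\preceq d(w)$ and $d_1<d(w)$. Again by Step 2, $\psi(d(w))\in\Psi(w)=\Psi(U_a)$, so there is $m\preceq d_1$ with $\psi(m)=\psi(d(w))$. But $m\preceq d(w)$ and $m<d(w)$, which contradicts Lemma~\ref{lem:psi}.
\end{proof}

\begin{corollary}
If $\alpha$ has bounded partial quotients, then every two-sided Sturmian word of slope $\alpha$ belongs to ${\cal Q}$. Otherwise, for Lebesgue almost every $\rho$, the Sturmian word of slope $\alpha$ and intercept $\rho$ does not belong to ${\cal Q}$.
\end{corollary}

\begin{proof}
In the first case the exponents of the powers occurring in $x$ are bounded, by a theorem of F. Mignosi \cite{Mi}, and Theorem~\ref{thm:sturm} applies.

In the second case $\inf_{q\geq1} q\|q\|=0$. We can have $x_i\neq x_{i+q}$ only if $\rho+i\alpha$ lies within $\|q\|$ of $0$ or of $-\alpha$ on the circle. So the intercepts in $[0,1)$ for which $x$ fails to have period $q$ on $[-Kq,Kq)$ form a set of measure at most $8Kq\|q\|$. For each $K$, it follows that almost every intercept admits a suitable $q$. Now apply Theorem~\ref{thm:central}.
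\end{proof}

Almost every $\alpha$ has unbounded partial quotients, so the second case is the typical one. Our proof of necessity relies on the coding by a rotation, and we leave the general case open.

\begin{question}
Does every two-sided word without unbounded central powers belong to ${\cal Q}$?
\end{question}

\section{Ultra monochromatic factorizations}\label{sec:ultra}

We return to one-sided words. A factorization $y=V_0V_1\cdots$ is {\em ultra monochromatic} if the words $V_{i_1}\cdots V_{i_k}$, with $k\geq1$ and $i_1,\ldots,i_k$ distinct, all have the same color.

As in \cite{WZ}, we use a lexicographic order, but we compare a word only with its own conjugates. Fix a linear order on $A$. For $w\in A^+$ and $i\in\Zz$, let $w^{(i)}$ be the conjugate of $w$ obtained by moving its first $i \bmod |w|$ letters to the end. Let $k(w)$ be the least $k\geq0$ such that $w^{(\lfloor|w|/2\rfloor-k)}$ is the lexicographically least conjugate of $w$. Let $\nu(w)$ be the exponent of $2$ in $|w|$. Define $\varphi:A^+\to\{0,1\}$ by
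\[
\varphi(w)=\left\lfloor \frac{k(w)}{2^{\nu(w)}}\right\rfloor \bmod 2 .
\]

\begin{lemma}\label{lem:mark}
Let $u,v\in A^+$ satisfy $\nu(u)<\nu(v)$ and $\varphi(uv)=\varphi(vu)$, and put $h=\lfloor|uv|/2\rfloor$. Then $(uv)^{(i)}$ is the least conjugate of $uv$ for some $i$ with $h<i\leq h+|u|$.
\end{lemma}

\begin{proof}
We have $(vu)^{(h-k)}=(uv)^{(h+|u|-k)}$. If there is no such $i$, then $k(vu)=k(uv)+|u|$. But $\nu(uv)=\nu(vu)=\nu(u)$, and adding $|u|$ to an integer changes its binary digit of weight $2^{\nu(u)}$. Hence $\varphi(uv)\neq\varphi(vu)$.
\end{proof}

\begin{lemma}\label{lem:commute}
Let $u,v,t\in A^+$ satisfy $|u|\leq|v|$, $|t|\geq4|uv|$ and $\nu(u)<\min(\nu(v),\nu(t))$. If $\varphi(uvt)=\varphi(vtu)$ and $\varphi(utv)=\varphi(tvu)$, then $uv=vu$.
\end{lemma}

\begin{proof}
Put $m=|uv|$ and $h=\lfloor(m+|t|)/2\rfloor$, so that $2m\leq h\leq|t|-m$. Let $X_k$ and $Y_k$ be the infinite words obtained by deleting the first $k$ letters of $(tuv)^\omega$ and of $(tvu)^\omega$ respectively. Apply Lemma~\ref{lem:mark} to the pairs $(u,vt)$ and $(u,tv)$. We obtain indices
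\[
h-m<i\leq h-|v|\leq h-|u|<j\leq h
\]
such that $X_i\leq X_k$ and $Y_j\leq Y_k$ for all $k$. The difference $d=j-i$ satisfies $0<d<m$, $i-d\geq0$ and $j+d\leq|t|$.

Let $z$ and $z'$ be the factors of $t$ of length $d$ which follow its prefixes of lengths $i$ and $j$. From $X_i\leq X_j$ we get $z\leq z'$, and from $Y_j\leq Y_i$ we get $z'\leq z$. So $z=z'$, whence $Y_i=zY_j$ and $Y_j=zY_{j+d}$. By the minimality of $Y_j$,
\[
Y_j\leq Y_i=zY_j\leq zY_{j+d}=Y_j .
\]
Thus $Y_i=Y_j=z^\omega$. It follows that the periodic word $(tvu)^\omega$ has period $d$, and so does $t$. Therefore $X_{i-d}=zX_i$ and $X_i=zX_j$. By the minimality of $X_i$,
\[
X_i\leq X_{i-d}=zX_i\leq zX_j=X_i .
\]
Hence $X_i=z^\omega=Y_i$. Comparing the $m$ letters which follow the first $|t|-i$ letters of these words, we obtain $uv=vu$.
\end{proof}

\begin{theorem}\label{thm:ultra}
For $y\in A^\omega$ the following are equivalent:
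\begin{enumerate}
\item[(i)] $y$ is periodic.
\item[(ii)] $y$ has an ultra monochromatic factorization for every finite coloring of $A^+$.
\item[(iii)] $y$ has an ultra monochromatic factorization for the $2$-coloring $\varphi$.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (i)$\Rightarrow$(ii) is proved in \cite{DZ}: if $y=u^\omega$, one applies Hindman's finite sums theorem \cite{Hi} to the colors of the words $u^n$. Clearly (ii) implies (iii).

Let $y=V_0V_1\cdots$ be ultra monochromatic for $\varphi$. Fix $i\geq1$, and choose $e>\max(\nu(V_0),\nu(V_i))$. Infinitely many of the lengths $|V_0\cdots V_n|$ are congruent modulo $2^e$. So there are products $v$ and $t$ of consecutive blocks, taken from two disjoint ranges of indices greater than $i$, such that
\[
\nu(v),\nu(t)\geq e,\qquad |v|\geq\max(|V_0|,|V_i|),\qquad |t|\geq8|v| .
\]
By Lemma~\ref{lem:commute}, both $V_0$ and $V_i$ commute with $v$. Hence $V_i$ has the same primitive root as $V_0$. As $i$ is arbitrary, $y$ is periodic.
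\end{proof}

The following immediate consequence answers Question~\ref{que:ultra}.

\begin{corollary}
Let $x\in A^\omega$. Then $\Omega(x)$ contains a periodic word if and only if, for every finite coloring of $A^+$, some word of $\Omega(x)$ has an ultra monochromatic factorization. It suffices to consider the $2$-coloring $\varphi$. If $x$ is uniformly recurrent, these conditions hold if and only if $x$ is periodic.
\end{corollary}

\section{Conditionally monochromatic factorizations}\label{sec:cond}

Given $x\in A^\omega$, a factorization $y=V_0V_1\cdots$ of a word of $\Omega(x)$ is {\em conditionally monochromatic} if those products of distinct blocks, in any order, which belong to $\Ff x$ all have the same color. In the absence of periodic points, we shall arrange that only products of consecutive blocks are factors of $x$. The pairs of words used for this purpose form what is called a fooling set in automata theory.

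\begin{lemma}\label{lem:fool}
Let $x\in A^\omega$ be recurrent, and suppose that $\Omega(x)$ contains no periodic word. There are words $S_i,T_i$, $i\geq0$, such that $S_iT_j\in\Ff x$ if and only if $i=j$.
\end{lemma}

\begin{proof}
Put $L=\Ff x$, and let $S,T$ be words with $ST\in L$. We claim that there exist $a,a'\in A^*S$ and $b,b'\in TA^*$ with
\[
ab,\ a'b'\in L\qquad\text{and}\qquad ab',\ a'b\notin L .
\]
For $a\in A^*S$, put $F(a)=\{b\in TA^* \mid ab\in L\}$. If the claim fails, then these sets are linearly ordered by inclusion.

Let $a\in A^*S$ with $aT\in L$, and let $w\in TA^+S$. If $F(a)\subseteq F(aw)$, then $b\in F(a)$ implies $wb\in F(a)$. Starting from $b=T$, we would get $w^n\in L$ for all $n$, which is excluded. Therefore
\begin{equation}\label{eq:strict}
F(aw)\subsetneq F(a).
\end{equation}
Since $x$ is recurrent, there is $w\in TA^+S$ with $SwT\in L$. Put $a=Sw$. By (\ref{eq:strict}) there is $b\in F(S)\setminus F(a)$. By recurrence again, $aTrSb\in L$ for some $r\in A^+$. Then $b\in F(aTrS)\setminus F(a)$, contrary to (\ref{eq:strict}). This proves the claim.

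Now start with $S$ and $T$ empty. At step $i$, apply the claim, put $(S_i,T_i)=(a,b)$, and continue with $(a',b')$ in place of $(S,T)$. For $j>i$, the word $S_j$ ends with $a'$ and the word $T_j$ begins with $b'$. So neither $S_iT_j$ nor $S_jT_i$ belongs to $L$.
\end{proof}

\begin{theorem}\label{thm:cond}
For every $x\in A^\omega$ and every finite coloring of $A^+$, some word of $\Omega(x)$ has a conditionally monochromatic factorization.
\end{theorem}

\begin{proof}
If $\Omega(x)$ contains a periodic word, we apply Theorem~\ref{thm:ultra}. Suppose that it does not. In particular, the suffixes of $x$ are pairwise distinct. We shall find positions $n_0<n_1<\cdots$ such that the words $V_i=x[n_i,n_{i+1})$ satisfy
\begin{equation}\label{eq:consec}
V_iV_j\in\Ff x\quad\Longrightarrow\quad j=i+1 .
\end{equation}

\noindent
Case 1. No suffix of $x$ is recurrent. Then each suffix has a prefix which occurs only finitely often in $x$. Since the suffixes are distinct, some longer prefix occurs exactly once. We choose the $V_i$ successively so that each occurs exactly once in $x$, and (\ref{eq:consec}) follows.

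\vspace{2mm}\noindent
Case 2. $x=ux'$ with $x'$ recurrent. Let $S_i,T_i$ be given by Lemma~\ref{lem:fool} for $x'$. By recurrence, we can choose the positions $n_i$ so that an occurrence of $S_i$ ends at $n_i$, an occurrence of $T_i$ begins at $n_i$, and
\[
n_{i+1}-n_i>|u|+|T_i|+|S_{i+1}| .
\]
Any occurrence of $V_iV_j$ in $x$ then contains an occurrence of $S_{i+1}T_j$ which lies within $x'$. This gives (\ref{eq:consec}).

\vspace{2mm}
We finish with the usual application of Ramsey's theorem (cf.\ \cite[Proposition 3.1]{DPZ}). There is a subsequence $m_0<m_1<\cdots$ of $(n_i)$ such that all the words $x[m_k,m_l)$, $k<l$, have the same color. The blocks $x[m_k,m_{k+1})$ form a factorization of a suffix of $x$. By (\ref{eq:consec}), a product of these blocks is a factor of $x$ only if its indices are consecutive and increasing. Such a product is one of the words $x[m_k,m_l)$, so the factorization is conditionally monochromatic.
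\end{proof}

\end{document}
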